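\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\rl}{\rightleftarrows}

\title{Extinction in stochastic reaction networks of arbitrary deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson, Enciso and Johnston showed that a conservative reaction network of deficiency one with a positive equilibrium undergoes an extinction event, when modeled stochastically, if one non-terminal complex dominates another. We show here that this is the first case of an inequality valid for every reaction network. A chain of $h$ non-terminal strong linkage classes can survive only if $h\le\delta+\gamma$, where $\delta$ is the deficiency and $\gamma$, which is zero for conservative networks, counts directions of growth. The inequality is sharp for all $\delta\ge1$ and $\gamma\ge0$. Already at deficiency one it gives extinction for networks with no dominated non-terminal complex, and for networks that are not conservative. We then ask for a condition that is both necessary and sufficient. For conservative networks we prove that it is enough to inspect states of doubly exponential size, and that deciding extinction is EXPSPACE-complete, even for bimolecular networks of deficiency one with absolute concentration robustness. No exact criterion can therefore be checked in polynomial space.
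\end{abstract}

\section{Introduction}

A biochemical network can be modeled by differential equations for concentrations or by a Markov chain for molecular counts, and the two models may disagree in the long run. Shinar and Feinberg \cite{SF} gave structural conditions under which a species has the same concentration at every positive equilibrium of the deterministic model, a property called \emph{absolute concentration robustness} (ACR). Anderson, Enciso and Johnston \cite{AEJ} proved that nearly the same conditions, together with conservation of mass, force the stochastic model to shut down part of the network for good. Their main theorem concerns networks of deficiency one in which two non-terminal complexes are comparable.

Brijder \cite{Bri} gave a combinatorial proof of this theorem and a sufficient condition for extinction in structurally bounded networks. Johnston, Anderson, Craciun and Brijder \cite{JACB} developed that approach into a criterion for subconservative networks, which was implemented in \cite{Joh}. These criteria allow any deficiency, as does a kernel condition in \cite{AEJ}, but each asks that some linear system attached to the network have no solution. Anderson and Cappelletti \cite{AC} showed that none of the hypotheses on deficiency, comparability and conservation can simply be dropped from the original theorem, even for networks with ACR. This disproved a conjecture of \cite{AEJ}.

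In the present work we show that the three hypotheses can be traded against one another. Each unit of deficiency, and each direction in which the network can grow, allows one more link in a chain of dominations to survive, and no more. The resulting inequality, Theorem \ref{thm:main}, holds for all networks and is sharp. It also uses a wider notion of domination, so that it applies to networks on which the criteria of \cite{AEJ,Bri,JACB} give no information.

One would like to go further and characterize extinction by the structure of the network, at least at deficiency one. Theorem \ref{thm:exact} shows that no characterization of the usual linear-algebraic or graph-theoretic kind exists, and determines the complexity of the exact question.

Section \ref{sec:example} gives an example. Sections \ref{sec:results} and \ref{sec:exact} state the results, and Section \ref{sec:discussion} discusses their limits. All proofs are in the Supporting Material.

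\section{A motivating example}
\label{sec:example}

Let a protein have an active form $A$ and an inactive form $B$, and let the two conversions be catalyzed by two conformations $E$ and $F$ of one enzyme:
\begin{equation}\label{eq:motivating}
A+B+E\xrightarrow{\kappa_1}2B+E,\qquad B+F\xrightarrow{\kappa_2}A+F,\qquad E\underset{\kappa_4}{\overset{\kappa_3}{\rl}}F .
\end{equation}
The network is conservative and has deficiency one. Every positive equilibrium has $c_A=\kappa_2\kappa_3/(\kappa_1\kappa_4)$, so $A$ has ACR. The non-terminal complexes $A+B+E$ and $B+F$ are not comparable, and the theorems of \cite{AEJ} do not apply. Neither do \cite[Corollary 2]{Bri} and the criterion of \cite{JACB}: every comparison between complexes involves one of the terminal complexes $E$ and $F$, and the two irreversible reactions balance each other.

Nevertheless, both irreversible reactions eventually stop. Whenever the first can occur, the enzyme can change its conformation and the second can occur instead. Repeating this exhausts $B$. What matters is that one complex can be turned on whenever another is on, without using the irreversible reaction of the latter. We will bound the length of a sequence of complexes related in this way.

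\section{Results pertaining to extinction}
\label{sec:results}

A network on $m$ species has reactions $y_k\to y_k'$, $k=1,\dots,r$, between \emph{complexes} in $\Z^m_{\ge0}$. The \emph{reaction vectors} $\zeta_k=y_k'-y_k\neq0$ span a space $S$ of dimension $s$. If the reaction graph has $n$ complexes and $\ell$ connected components, the \emph{deficiency} is $\delta=n-\ell-s$. The network is \emph{conservative} if some $w\in\R^m_{>0}$ has $w\cdot\zeta_k=0$ for all $k$, and \emph{subconservative} if some such $w$ has $w\cdot\zeta_k\le0$ for all $k$.

We call the strongly connected components of the reaction graph, or strong linkage classes, simply \emph{classes}. A reaction is \emph{internal} if it joins two complexes of one class. Otherwise it is an \emph{exit} of the class of its source. A class, and each complex in it, is \emph{non-terminal} if the class has an exit, and \emph{terminal} otherwise. We write $t$ for the number of terminal classes, so that $t\ge\ell$.

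A complex $y$ is \emph{on} at a state $x\in\Z^m_{\ge0}$ if $x\ge y$ componentwise, and \emph{off} otherwise. A class is on if one of its complexes is on. A kinetics is \emph{stoichiometrically admissible} if each reaction has positive rate exactly when its source is on. As in \cite{AEJ}, we write $y\ll y'$ if $y'\le y$. The main theorem of \cite{AEJ} is the following.

\begin{theorem}[Anderson, Enciso and Johnston]\label{thm:AEJ}
Let a network be conservative, have deficiency one, and admit a positive mass-action equilibrium for some rate constants. Suppose $y_1\ll y_2$ for two distinct non-terminal complexes. Then, for any stoichiometrically admissible kinetics, every non-terminal complex is off at every positive recurrent state.
\end{theorem}

\subsection{A bound for every network}

A set of states is \emph{closed} if no reaction leads out of it.

\begin{definition}\label{def:chain}
Distinct non-terminal classes $\Lambda_1,\dots,\Lambda_h$ form a \emph{chain} on a closed set $\E$ if the following holds for $j=2,\dots,h$. From each state of $\E$ at which one of $\Lambda_1,\dots,\Lambda_{j-1}$ is on, one can reach a state at which $\Lambda_j$ is on without using an exit of $\Lambda_1,\dots,\Lambda_{j-1}$.
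\end{definition}

When $\E$ is not mentioned it is the whole state space. It is then enough to check the condition at the states equal to complexes of $\Lambda_1,\dots,\Lambda_{j-1}$, since extra molecules never prevent a reaction. Non-terminal complexes $y_1\ll\dots\ll y_h$ in distinct classes give a chain, with no reactions needed. In \eqref{eq:motivating}, the classes $\{A+B+E\}$ and $\{B+F\}$ form a chain because of $E\to F$. A single non-terminal class is a chain of length one.

Next we measure the failure of conservation. Let $S_0$ be the span of the internal reaction vectors.

\begin{definition}\label{def:growth}
A \emph{growth vector} is a vector $\sum_k u_k\zeta_k\in\R^m_{\ge0}$ with all $u_k\ge0$. Let $V$ be the span of $S_0$ and the growth vectors. For a class $\Lambda$, define $V_\Lambda$ in the same way, requiring $u_k=0$ on the exits of $\Lambda$. Put
\[
\gamma=\dim V-\dim S_0,\qquad \gamma_\Lambda=\dim V_\Lambda-\dim S_0 .
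\]
\end{definition}

We have $0\le\gamma_\Lambda\le\gamma$. A subconservative network has no nonzero growth vector, so $\gamma=0$.

The states reachable from a recurrent state form a closed irreducible component $\I$. The classes that are on somewhere in $\I$, with the reactions out of their complexes, form the \emph{active subnetwork}. Let it have $t_\I$ terminal classes and $\ell_\I$ connected components. The following is our main result.

\begin{theorem}\label{thm:main}
Consider any reaction network with any stoichiometrically admissible kinetics. Let $\Lambda_1,\dots,\Lambda_h$ be a chain on a closed set $\E$. If $\Lambda_1$ is on at a recurrent state in $\E$, with irreducible component $\I$, then
\begin{align}
h&\le\delta+\gamma_{\Lambda_1},\label{eq:first}\\
h+t_\I-\ell_\I&\le\delta+\gamma.\label{eq:second}
\end{align}
Both bounds are attained for every $\delta\ge1$ and $\gamma\ge0$, the second with any prescribed value of $t_\I-\ell_\I$ from $0$ to $\delta-1$.
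\end{theorem}

In a conservative network, distinct comparable complexes have different masses and so lie in different classes. The theorem thus contains a simple rule: \emph{if $y_1\ll\dots\ll y_{\delta+1}$ are distinct non-terminal complexes of a conservative network, then $y_1$ is off at every recurrent state.} No equilibrium is assumed.

At deficiency one, a positive equilibrium spreads the conclusion to all non-terminal complexes.

\begin{theorem}\label{thm:one}
Let a network have deficiency one and admit a positive mass-action equilibrium for some rate constants. Let $\E$ be a closed set of states, and suppose that either
\begin{enumerate}[(a)]
\item there is a chain $\Lambda_1,\Lambda_2$ on $\E$ with $\gamma_{\Lambda_1}=0$, or
\item $t>\ell$ and $\gamma=0$.
\end{enumerate}
Then, for any stoichiometrically admissible kinetics, every non-terminal complex is off at every recurrent state in $\E$.
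\end{theorem}

Case (a) contains Theorem \ref{thm:AEJ} and covers the network \eqref{eq:motivating}.

\subsection{EnvZ/OmpR signaling system}

Consider the model from \cite{SF} in which both nucleotide-bound forms of EnvZ ($X$) dephosphorylate OmpR-P ($Y_p$):
\begin{equation}\label{eq:envz}
\begin{gathered}
XD\rl X\rl XT\to X_p,\\
X_p+Y\rl X_pY\to X+Y_p,\\
XD+Y_p\rl XDY_p\to XD+Y,\\
XT+Y_p\rl XTY_p\to XT+Y.
\end{gathered}
\end{equation}
It is conservative, with $\delta=13-4-7=2$. In \cite{AEJ} this model is treated by computing a kernel, but a count suffices. Put
\[
\Lambda_X=\{XD,X,XT\},\qquad \Lambda_D=\{XD+Y_p,XDY_p\},\qquad \Lambda_T=\{XT+Y_p,XTY_p\}.
\]
Internal reactions interconvert $XD$ and $XT$, so both $\Lambda_T,\Lambda_D,\Lambda_X$ and $\Lambda_D,\Lambda_T,\Lambda_X$ are chains. Their length exceeds $\delta$, so $\Lambda_T$ and $\Lambda_D$ are off at all recurrent states. Only the first two lines of \eqref{eq:envz} can operate there, and they form a network of deficiency zero. Applying \eqref{eq:first} to that network with $h=1$ turns off the remaining non-terminal classes.

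For an open example, take the first three lines of \eqref{eq:envz} and add $0\rl Y_p$. This network has $\delta=12-4-7=1$ and a positive equilibrium for suitable rate constants. Its state space is unbounded, so it is outside the scope of \cite{AEJ,Bri,JACB}. Total EnvZ is conserved, and only the exit of $\Lambda_D$ increases the total count of $Y$ and $X_pY$. A growth vector that avoids this exit is therefore a multiple of $Y_p\in S_0$. Hence $\gamma_{\Lambda_D}=0$, and Theorem \ref{thm:one} applies to the chain $\Lambda_D,\Lambda_X$.

\section{Necessary and sufficient conditions}
\label{sec:exact}

Say that a conservative network has \emph{guaranteed extinction} if every non-terminal complex is off at every recurrent state. Only finitely many states are reachable from a given one, so this property does not depend on the admissible kinetics.

Let $L$ be the length of the description of a network, with coefficients in binary. Let $\mathcal B$ be the family of conservative networks of deficiency one that are bimolecular (no complex has more than two molecules), have exactly two non-terminal complexes, admit a positive equilibrium for some rate constants, and have ACR whenever they admit one.

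\begin{theorem}\label{thm:exact}
\leavevmode
\begin{enumerate}[(a)]
\item There is a polynomial $P$ such that a conservative network has guaranteed extinction if and only if all non-terminal complexes are off at every recurrent state with at most $2^{2^{P(L)}}$ molecules.
\item Deciding whether a conservative network has guaranteed extinction is \textup{EXPSPACE}-complete. It remains so for networks in $\mathcal B$.
\item For some $\varepsilon>0$, infinitely many networks in $\mathcal B$ do not have guaranteed extinction, although all non-terminal complexes are off at every recurrent state with at most $2^{2^{L^\varepsilon}}$ molecules.
\end{enumerate}
\end{theorem}

The space hierarchy theorem gives $\mathrm{PSPACE}\ne\mathrm{EXPSPACE}$. Part (b) therefore shows, unconditionally, that no condition checkable in polynomial space characterizes guaranteed extinction on $\mathcal B$. This includes any criterion that runs through subgraphs or forests of the network and solves a linear program for each.

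The closest earlier result is that of Jan\v{c}ar, Leroux and Val\r{u}\v{s}ek \cite{JLV}. They prove EXPSPACE-completeness of the question whether a conservative Petri net has a state from which \emph{all} reactions survive. We derive (a) from their bound. The lower bounds, which must keep the deficiency equal to one, use Theorem \ref{thm:main}.

\section{Discussion}
\label{sec:discussion}

Theorem \ref{thm:main} gives the largest length of a surviving chain for every deficiency and every number of growth directions. The conditions it yields are sufficient for extinction but not necessary, and Theorem \ref{thm:exact} shows that such a gap is unavoidable for tractable conditions.

For conservative networks, the process enters the recurrent states with probability one. For open networks we only describe the recurrent states, and do not exclude escape to infinity. We have not addressed the quasi-stationary distributions studied in \cite{AEJ}. Finally, the networks used for our lower bound have many reversible terminal reactions. We do not know the complexity of the deficiency one problem when each terminal class is a single complex.

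\appendix
\bigskip
\begin{center}{\large\bf Supporting Material}\end{center}

\section{Background, terminology, and notation}

Let $\Gamma$ be the matrix with columns $\zeta_1,\dots,\zeta_r$. For $u\in\R^r$, let $\partial u$ record the net flow into each class:
\[
(\partial u)_\Lambda=\sum_{k:\,y_k'\in\Lambda}u_k-\sum_{k:\,y_k\in\Lambda}u_k .
\]
Internal reactions do not contribute to $\partial u$. We order the classes so that every exit leads to a later class. For a subspace $U$ with $S_0\subseteq U\subseteq S$, put $\D(U)=\{\partial u:\Gamma u\in U\}$.

\begin{lemma}\label{lem:dim}
$\dim\D(U)\le\delta+\dim U-\dim S_0$.
\end{lemma}

\begin{proof}
Let $M$ be the incidence matrix of the reaction graph. It has rank $n-\ell$, and $\ker M\subseteq\ker\Gamma$. Hence $\dim M(\ker\Gamma)=n-\ell-s=\delta$. Since $\partial$ factors through $M$, we get $\dim\partial(\ker\Gamma)\le\delta$. If $\Gamma u\in S_0$, we can move $u$ into $\ker\Gamma$ by changing only its internal entries, so $\D(S_0)=\partial(\ker\Gamma)$. Finally, $\Gamma^{-1}(S_0)$ has codimension $\dim U-\dim S_0$ in $\Gamma^{-1}(U)$.
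\end{proof}

Fix a closed irreducible component $\I$, possibly infinite, and call a class \emph{active} if it is on somewhere in $\I$. If a class is on at $x$, then by following its internal reactions from $x$ we can turn on any of its complexes. Thus every reaction with source in an active class occurs in $\I$, and its product lies in an active class. We call these reactions active.

Each active reaction lies on a closed walk in $\I$. Adding up the reaction counts of these walks gives a vector
\begin{equation}\label{eq:walk}
v\in\R^r_{\ge0},\qquad \Gamma v=0,\qquad v_k>0\iff k\text{ is active}.
\end{equation}

Let $\N$ be the set of active non-terminal classes. A \emph{routing} $p$ assigns a number $p_k>0$ to each exit of each class in $\N$. Put
\[
\zeta_\Lambda(p)=\sum_{k\text{ an exit of }\Lambda}p_k\zeta_k .
\]
For $a\in\R^\N$, let $u(a,p)\in\R^r$ have entry $a_\Lambda p_k$ at each exit $k$ of each $\Lambda\in\N$, and zero elsewhere. Then $\Gamma u(a,p)=\sum_\Lambda a_\Lambda\zeta_\Lambda(p)$.

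\begin{lemma}\label{lem:inj}
For each routing $p$, the linear map $a\mapsto\partial u(a,p)$ is injective.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the first class with $a_\Lambda\ne0$. No flow enters it, so $(\partial u(a,p))_\Lambda=-a_\Lambda\sum_kp_k\ne0$, where the sum is over the exits of $\Lambda$.
\end{proof}

\section{Main results}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:one}}

The idea of deleting the reactions of a dominated complex, and showing that the remaining reactions still carry a flux, is from \cite{AEJ} and was developed in \cite{Bri,JACB}. We need a version that works on infinite components and prescribes the proportions in which exits are used. Varying these proportions in order to bound a rank is an idea from the rank theorems for Petri nets \cite{CCS,RTS}.

\begin{lemma}\label{lem:key}
Let $\F\subseteq\N$ and $\Lambda^*\in\N\setminus\F$. Suppose that, from each state of $\I$ at which a class in $\F$ is on, $\Lambda^*$ can be turned on without using an exit of a class in $\F$. Then for every routing $p$ there is an $a\in\R^\N_{\ge0}$ that vanishes on $\F$, has $a_{\Lambda^*}>0$, and satisfies
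\[
\Gamma u(a,p)\in V\qquad\text{and}\qquad \Gamma u(a,p)\in V_\Lambda\ \text{ for all }\Lambda\in\F .
\]
\end{lemma}

\begin{proof}
Call the exits of the classes in $\F$ \emph{forbidden}. From any state of $\I$ we can turn on $\Lambda^*$ without forbidden reactions. Indeed, follow a path to a state where $\Lambda^*$ is on, and use the hypothesis as soon as a class in $\F$ is on.

We claim that $\zeta_{\Lambda^*}(p)$ lies in the polyhedral cone
\[
K=\R^m_{\ge0}+S_0-\sum_{\Lambda\in\N\setminus\F}\R_{\ge0}\,\zeta_\Lambda(p).
\]
If not, Farkas' lemma gives a $w$ that is non-negative on $K$ and has $w\cdot\zeta_{\Lambda^*}(p)<0$. Thus
\[
w\ge0,\qquad w\perp S_0,\qquad w\cdot\zeta_\Lambda(p)\le0\quad(\Lambda\in\N\setminus\F).
\]
On $\Z^m_{\ge0}$ the function $w\cdot x$ takes finitely many values below any bound. It therefore attains its minimum over $\I$ on a nonempty set $\I_0$.

Suppose that $\Lambda\in\N\setminus\F$ is on at $x\in\I_0$. Any exit $k$ of $\Lambda$ can occur after some internal reactions, and these do not change $w\cdot x$. Minimality gives $w\cdot\zeta_k\ge0$. Since $p>0$ and $w\cdot\zeta_\Lambda(p)\le0$, we get $w\cdot\zeta_k=0$ for every exit $k$ of $\Lambda$. It follows that $\Lambda^*$ is off throughout $\I_0$, and that only forbidden reactions can leave $\I_0$. This contradicts the first paragraph and proves the claim.

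The claim gives an $a\ge0$, zero on $\F$ and with $a_{\Lambda^*}\ge1$, and a $\sigma\in S_0$, such that $\Gamma u(a,p)+\sigma\ge0$. Every internal reaction lies on a directed cycle of internal reactions, so $\sigma$ is a non-negative combination of internal reaction vectors. Hence $\Gamma u(a,p)+\sigma$ is a growth vector that uses no forbidden reaction, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:main}]
We have $\I\subseteq\E$. The class $\Lambda_1$ is active, so by Definition \ref{def:chain} every $\Lambda_j$ is active. For a routing $p$ and $j=2,\dots,h$, apply Lemma \ref{lem:key} with $\F=\{\Lambda_1,\dots,\Lambda_{j-1}\}$ and $\Lambda^*=\Lambda_j$. We obtain vectors $a^j$ with
\begin{equation}\label{eq:triangular}
a^j_{\Lambda_i}=0\quad(i<j),\qquad a^j_{\Lambda_j}>0,\qquad \Gamma u(a^j,p)\in V_{\Lambda_1}\subseteq V .
\end{equation}
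If $a^1$ is any strictly positive vector, then $a^1,\dots,a^h$ are linearly independent, because their entries at $\Lambda_1,\dots,\Lambda_h$ form a triangular matrix with nonzero diagonal.

To prove \eqref{eq:first}, take $p_k=v_k$ with $v$ from \eqref{eq:walk}, and $a^1=(1,\dots,1)$. Then $u(a^1,p)$ differs from $v$ only at internal reactions, so $\Gamma u(a^1,p)\in S_0$. By Lemma \ref{lem:inj}, the vectors $\partial u(a^j,p)$ are $h$ independent elements of $\D(V_{\Lambda_1})$. Lemma \ref{lem:dim} gives \eqref{eq:first}.

To prove \eqref{eq:second}, let $p$ be arbitrary. Apply Lemma \ref{lem:key} with $\F=\emptyset$ to each $\Lambda^*\in\N$ and add the results. This gives a strictly positive $a^1$ with $\Gamma u(a^1,p)\in V$. Let a bar denote the image in $\R^m/V$, put $q=|\N|$, and set
\[
H(p)=\operatorname{span}\{\bar\zeta_\Lambda(p):\Lambda\in\N\}.
\]
The vectors $a^1,\dots,a^h$ are independent linear relations among the $q$ generators, so $\dim H(p)\le q-h$. Since $a^1$ is strictly positive, any one generator can be omitted without changing the span.

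Choose $p$ to maximize $\dim H(p)$. Suppose $\bar\zeta_k\notin H(p)$ for an exit $k$ of some $\Lambda\in\N$. Increasing $p_k$ by one adds $\bar\zeta_k$ to the generator of $\Lambda$, while the other generators still span $H(p)$. The dimension increases, which is impossible. Hence $H(p)$ contains the images of all active reaction vectors, those of the internal ones being zero.

Let $R_\I\subseteq\R^r$ consist of the vectors supported on active reactions. We have shown that $R_\I\cap\Gamma^{-1}(V)$ has codimension at most $q-h$ in $R_\I$. On $R_\I$, the map $\partial$ is the incidence matrix of a graph with $q+t_\I$ vertices and $\ell_\I$ components, so it has rank $q+t_\I-\ell_\I$. Therefore
\[
\dim\D(V)\ge(q+t_\I-\ell_\I)-(q-h)=h+t_\I-\ell_\I ,
\]
and Lemma \ref{lem:dim} gives \eqref{eq:second}.
\end{proof}

The sharpness assertion is proved in Section \ref{sec:sharp}.

\begin{proof}[Proof of Theorem \ref{thm:one}]
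Suppose that $\N\ne\emptyset$ for the component $\I$ of a recurrent state in $\E$. The vector $v$ of \eqref{eq:walk} has $\partial v\ne0$ by Lemma \ref{lem:inj}, and $\partial v$ vanishes on inactive classes. The reaction rates at a positive equilibrium form a strictly positive vector $v^*\in\ker\Gamma$. By Lemma \ref{lem:dim}, $\dim\D(S_0)\le1$. So $\partial v^*$ is a multiple of $\partial v$ and also vanishes on inactive classes.

Suppose some non-terminal class is inactive, and let $\Lambda$ be the first. An exit leading into $\Lambda$ would come from an active class and would make $\Lambda$ active. There is thus no such exit, and $(\partial v^*)_\Lambda<0$, a contradiction. Hence all non-terminal classes are active.

In case (a), \eqref{eq:first} now gives $2\le1$. In case (b), an inactive class is terminal and receives no exit, so it is a whole connected component. Thus $t_\I-\ell_\I=t-\ell\ge1$, and \eqref{eq:second} with $h=1$ gives $2\le1$.
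\end{proof}

\subsection{Comments on Theorems \ref{thm:main} and \ref{thm:one}}

\subsubsection{Sharpness}
\label{sec:sharp}

Fix integers $\delta\ge1$, $\gamma\ge0$ and $0\le e<\delta$, and put $h=\delta+\gamma-e$, so that $h>\gamma$. Take species $A,B,E,X_1,\dots,X_\gamma$, and write $z_j=jE+(e+1)B$. Consider the network
\begin{align*}
A&\rl B,\\
z_j&\to z_j+X_j &&(1\le j\le\gamma),\\
z_j&\to z_j+A-B &&(\gamma<j<h),\\
z_h+X_1+\dots+X_\gamma&\to z_h+i(A-B) &&(1\le i\le e+1).
\end{align*}
Its undirected reaction graph is a forest with $h+e+1$ edges, and $s=\gamma+1$. So the deficiency is $h+e-\gamma=\delta$, and $t-\ell=e$. The $h$ non-terminal complexes are totally ordered and give a chain in which $\Lambda_1$ is the source of the last line. The space $S_0$ is spanned by $A-B$, and the second line shows that $V_{\Lambda_1}=V=S$. Both numbers in Definition \ref{def:growth} therefore equal $\gamma$.

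The set $\I=\{x:x_E=h,\ x_A+x_B=e+1\}$ is closed. It is irreducible because $A\rl B$ adjusts $x_A$ freely, each $x_{X_j}$ can be raised separately, and all of them can be lowered together. Every class is active. Once $\I$ is shown to be recurrent, we have equality in \eqref{eq:second}, and in \eqref{eq:first} when $e=0$.

If $\gamma=0$, the network is conservative and $\I$ is positive recurrent for every admissible kinetics. If $\gamma>0$, we choose a kinetics as follows. Through each of the countably many transitions $(x,k)$ of $\I$ choose a closed walk, and give the walks positive weights such that the weighted sum of their lengths is one. Let $f(x,k)>0$ be the weighted number of uses of $(x,k)$, and put $\pi(x)=\sum_kf(x,k)$. The rates $f(x,k)/\pi(x)$ are admissible on $\I$ and have total one at each state. Since the walks are closed, $\pi$ is a stationary distribution, so $\I$ is positive recurrent. This completes the proof of Theorem \ref{thm:main}.

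The network $A+B\to0$, $B\to A+2B$, used in \cite{AEJ} to show that conservation cannot be dropped, is another case of equality, with $h=2$ and $\delta=\gamma=1$.

\subsubsection{Chains on a closed set}

Example 5 in the supporting material of \cite{AEJ} is the conservative, deficiency one network
\[
A+X\rl F+Y,\quad A\to B,\quad C+F\to E\to D+F,\quad B+D\to A+C,\quad X\rl Y .
\]
It has ACR but is not covered by the theorems there. On the closed set $\E=\{x:x_X+x_Y\ge1\}$, the classes $\{C+F\}$ and $\{A\}$ form a chain: use $X\to Y$ if necessary, and then $F+Y\to A+X$. Theorem \ref{thm:one} gives extinction on $\E$. The restriction is needed, since the state $A+C+F$ is recurrent.

\subsubsection{Relation to earlier criteria}

For $\delta=0$, the fact that only terminal reactions survive is known; see \cite{HMN}. For $h=1$ and conservative networks, \eqref{eq:second} is an analogue of the rank condition of \cite{CCS,RTS}, with classes in place of sets of reactions that share a source. For subconservative networks and chains $y_1\ll\dots\ll y_h$, Lemma \ref{lem:key} is close to the forest criterion of \cite{JACB}. In that special case we do not claim to detect extinctions that a search over all forests would miss. What is new there is that the deficiency alone forces extinction, with a sharp threshold.

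\section{Necessary and sufficient conditions}

We prove Theorem \ref{thm:exact}, beginning with the lower bound.

\subsection{A family of deficiency one networks}
\label{sec:hard}

An instance of the \emph{word problem for commutative semigroups} consists of vectors $\alpha,\beta$ and finitely many pairs $(l_k,l_k')$ in $\Z^d_{\ge0}$. Write $z\equiv z'$ if $z'$ is reachable from $z$ through the reactions $l_k\rl l_k'$. The question is whether $\alpha\equiv\beta$. We use the theorem of Mayr and Meyer \cite{MM} in the following form; for the restriction to finite classes see also \cite{KM}.

\begin{lemma}[Mayr and Meyer]\label{lem:MM}
The word problem is \textup{EXPSPACE}-hard under polynomial-time reductions, even for instances in which only finitely many vectors are equivalent to $\alpha$.
\end{lemma}

Fix such an instance. We may assume $\alpha,\beta\ne0$, by adding a coordinate that is one in both and zero in all the pairs. Let $e_1,\dots,e_d$ be the unit vectors and put
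\[
Z=\{\alpha+e_i,\ \beta+e_i:1\le i\le d\}.
\]
Choose a set $W$ of nonzero vectors in $\Z^d_{\ge0}$ that contains the unit vectors, $\alpha$, $\beta$, $Z$ and all nonzero $l_k,l_k'$, and in which each $z$ other than a unit vector has a fixed decomposition $z=z'+z''$ with $z',z''\in W$. Repeated doubling and addition produce such a set in polynomial time. Introduce a species $[z]$ for each $z\in W$, and let $[0]$ be the empty complex. The network is
\begin{gather}
[z']+[z'']\rl[z]\quad(z\in W\text{ not a unit vector}),\qquad [l_k]+P_k\rl[l_k']+Q_k,\label{eq:machine}\\
A\to2B,\quad B\to C,\quad 2C\rl D,\quad D+[\alpha]\rl E+[\alpha],\quad E+[\beta]\rl A+[\beta],\label{eq:cycle}\\
A+[z]\rl G_z+[z],\qquad G_z\rl B+K_z\qquad(z\in Z).\label{eq:bypass}
\end{gather}
The reactions \eqref{eq:machine} simulate the semigroup. The cycle \eqref{eq:cycle} needs both $\alpha$ and $\beta$ to appear, and \eqref{eq:bypass} creates a chain if either appears with anything extra. Auxiliary species are also used to control the deficiency in \cite{HMN}.

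\begin{lemma}\label{lem:family}
The network \eqref{eq:machine}--\eqref{eq:bypass} belongs to $\mathcal B$.
\end{lemma}

\begin{proof}
It is bimolecular, and its non-terminal complexes are $A$ and $B$. Write $|z|$ for the sum of the entries of $z$. Give mass $|z|$ to $[z]$, mass $1+|l_k'|$ to $P_k$, mass $1+|l_k|$ to $Q_k$, mass $1$ to $B,C,K_z$, and mass $2$ to $A,D,E,G_z$. Every reaction conserves this mass.

Consider a linear relation among the reaction vectors, taking one vector for each reversible pair. The species $P_k$, $K_z$ and then $G_z$ force zero coefficients on the pairs in which they appear. The binding reactions have zero coefficients by downward induction on $|z|$. The five vectors from \eqref{eq:cycle} satisfy, up to scaling, exactly one relation:
\begin{equation}\label{eq:relation}
(2B-A)+2(C-B)+(D-2C)+(E-D)+(A-E)=0 .
\end{equation}
This relation has nonzero net flow at the complex $A$. With $M$ as in the proof of Lemma \ref{lem:dim}, we get $\delta=\dim M(\ker\Gamma)=1$. Adding both directions of every reversible pair to \eqref{eq:relation} gives a strictly positive vector in $\ker\Gamma$. With its entries as rate constants, $(1,\dots,1)$ is an equilibrium.

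At any positive equilibrium $c$, for any rate constants, the net rates are proportional to the coefficients of \eqref{eq:relation}. So the pairs in \eqref{eq:bypass} are balanced, and $B\to C$ has twice the rate of $A\to2B$. The rate constants thus determine $c_{G_z}/c_A$, $c_Bc_{K_z}/c_{G_z}$ and $c_A/c_B$. The product of these is $c_{K_z}$, so $K_z$ has ACR.
\end{proof}

\begin{lemma}\label{lem:reduction}
The network \eqref{eq:machine}--\eqref{eq:bypass} has guaranteed extinction if and only if $\alpha\not\equiv\beta$.
\end{lemma}

\begin{proof}
The counts $\xi$ of the species $[z],P_k,Q_k$ are changed only by the reactions \eqref{eq:machine}, which are reversible and involve no other species. So $\xi$ stays in one irreducible component $\J$ of \eqref{eq:machine}, and can be moved anywhere in $\J$ without affecting the other species. Put $\phi(\xi)=\sum_z\xi_{[z]}z$. All values of $\phi$ on $\J$ are equivalent under $\equiv$. Dissociating and reassembling shows that, for $z\in W$,
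\begin{equation}\label{eq:appears}
[z]\text{ is present in some state of }\J\iff\phi(\xi)\ge z\text{ for some }\xi\in\J .
\end{equation}

Suppose $A$ or $B$ is on at a recurrent state, with component $\I$. The vector \eqref{eq:walk} gives a nonzero multiple of \eqref{eq:relation}, so all five steps of \eqref{eq:cycle} occur in $\I$. Hence $\{A\}$ is active, and there are $\xi,\xi'\in\J$ with $\phi(\xi)\ge\alpha$ and $\phi(\xi')\ge\beta$. Suppose some $[z]$ with $z\in Z$ were present in a state of $\J$. From any state of $\I$ with $A$ on, we could produce $[z]$ and then turn on $B$ through \eqref{eq:bypass}. Then $\{A\},\{B\}$ would be a chain on $\I$, contrary to \eqref{eq:first}. By \eqref{eq:appears} and the definition of $Z$, we must have $\phi(\xi)=\alpha$ and $\phi(\xi')=\beta$. Thus $\alpha\equiv\beta$.

Conversely, suppose $\alpha\equiv\beta$ through a sequence of $N$ steps. No vector equivalent to $\alpha$ lies above a member of $Z$. Otherwise $\alpha\equiv\alpha+g$ or $\beta\equiv\beta+g$ for some nonzero $g\ge0$, and iteration would give infinitely many vectors equivalent to $\alpha$. Let $\J$ be the component of $[\alpha]+N\sum_k(P_k+Q_k)$. There are enough molecules $P_k$ and $Q_k$ to carry out the $N$ steps. By \eqref{eq:appears}, both $[\alpha]$ and $[\beta]$ appear in $\J$, and no $[z]$ with $z\in Z$ does. The set
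\[
\J+\{A,\ 2B,\ B+C,\ 2C,\ D,\ E\}
\]
is then finite, closed and irreducible, and $A$ is on at some of its states.
\end{proof}

\subsection{Small recurrent states}

A complex is \emph{live from $x$} if it can be turned on from every state reachable from $x$. A state is \emph{live} if every source complex is live from it. We use the following result of \cite{JLV}.

\begin{lemma}[Jan\v{c}ar, Leroux and Val\r{u}\v{s}ek]\label{lem:JLV}
There is a polynomial $P_0$ with the following property. If a conservative network with $m$ species and coefficients at most $c$ has a live state, then it has one with all entries at most $(2+c)^{2^{P_0(m)}}$.
\end{lemma}

We need the same conclusion when only one complex is required to survive.

\begin{proof}[Proof of Theorem \ref{thm:exact}(a)]
Suppose a non-terminal complex $\bar y$ is on at a recurrent state $x^0$, so that it is live from $x^0$. We must find a small recurrent state at which $\bar y$ is on.

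We build a larger network. Take the symbols $0,1,\dots,r,*,o_1,o_2,o_3,\omega_1,\omega_2,\omega_3$. For each symbol $a$ and each \emph{level} $i\in\{1,2,3\}$, add a control species $a^{(i)}$. Write $\langle a,b,c\rangle=a^{(1)}+b^{(2)}+c^{(3)}$ and $H=\langle0,0,0\rangle$. Add also species $T_0,\dots,T_r$. Replace the original reactions by the following, for $k=1,\dots,r$:
\begin{gather}
H\rl\langle k,k,0\rangle,\qquad y_k+k^{(1)}+k^{(2)}\to y_k'+*^{(1)}+*^{(2)},\qquad \langle*,*,0\rangle\to H,\label{eq:simulate}\\
\bar y+H+T_k\to\bar y+y_k+\langle k,k,k\rangle,\qquad y_k'+\langle*,*,k\rangle\to H+T_k.\label{eq:borrow}
\end{gather}
For each level $i$ and each unordered pair of symbols $a,b$, possibly equal, fix $j$ with $o_j\notin\{a,b\}$, put $\Omega=\sum_{i'\ne i}\omega_j^{(i')}$, and add
\begin{equation}\label{eq:merge}
H+T_0\to a^{(i)}+b^{(i)}+\Omega,\qquad a^{(i)}+b^{(i)}\to o_j^{(i)}+T_0,\qquad o_j^{(i)}+\Omega\to H .
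\end{equation}
If $w$ is a conservation vector of the original network, give mass $w\cdot y_k>0$ to $T_k$ for $k\ge1$, and mass one to the other new species. The new network is then conservative, and its size is polynomial in $L$.

Consider a state $x+H+T$, where $x$ counts original species and $T$ counts the $T_k$. Inspection of the control species shows that there are three ways to proceed before $H$ is next on.
\begin{enumerate}[(i)]
\item After $H\to\langle k,k,0\rangle$, either this step is reversed, or reaction $k$ of the original network is simulated by \eqref{eq:simulate}.
\item The first reaction of \eqref{eq:borrow} must be followed by the middle reaction of \eqref{eq:simulate} and the second reaction of \eqref{eq:borrow}. This restores $x+H+T$.
\item The first reaction of \eqref{eq:merge} must be followed by the other two, in order, because $o_j\notin\{a,b\}$. This also restores $x+H+T$.
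\end{enumerate}
So every reachable state leads back to one with $H$ on, and the reachable states with $H$ on are exactly the $x'+H+T$ with $x'$ reachable from $x$ in the original network. Since $\bar y$ is a source complex and is live from $x^0$, the state $x^0+H+T_0+\dots+T_r$ is live.

By Lemma \ref{lem:JLV}, the new network has a live state of doubly exponential size. This state has a control molecule at each level, since an empty level stays empty. Use the middle reactions of \eqref{eq:merge} to leave exactly one at each level. By liveness we can then turn on $H$, and until we first do so each level keeps exactly one molecule. We thus reach a live state of the form $x+H+T$. The source of the first reaction of \eqref{eq:borrow} is live from it, so $\bar y$ is live from $x$ in the original network. Hence $\bar y$ is on at some recurrent state reachable from $x$.

Finally, $w$ solves a linear system of size polynomial in $L$, so it can be chosen with positive integer entries of polynomial bit length. Passing to a reachable state, in either network, therefore multiplies the number of molecules by at most a singly exponential factor. This gives the stated bound.
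\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(b) and (c)]
Consider the states with at most $N$ molecules and all states reachable from them. Each can be stored in space polynomial in $L$ and $\log N$. By Savitch's theorem \cite{Sav}, reachability among them can be decided in such space. Running through the states, we can therefore decide in such space whether a non-terminal complex is on at a recurrent state with at most $N$ molecules. By (a), guaranteed extinction is in EXPSPACE. Hardness on $\mathcal B$ follows from Lemmas \ref{lem:MM}--\ref{lem:reduction}, since EXPSPACE is closed under complement. This proves (b).

For (c), use the space hierarchy theorem to choose a language in EXPSPACE that cannot be decided in space $O(2^\nu)$ on inputs of length $\nu$. It reduces to our problem on $\mathcal B$, with $L\le\nu^c$ for some constant $c$ and all large $\nu$. Let $\varepsilon=1/(2c)$. If (c) failed for this $\varepsilon$, the search above with $N=2^{2^{L^\varepsilon}}$ would be correct for all but finitely many networks in $\mathcal B$. It would decide the language in space $2^{O(\sqrt\nu)}$, a contradiction.
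\end{proof}

\end{document}
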